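# Counting bilateral parking functions by gluing the street together

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nadeau proved that every local bilateral parking procedure has $(n+1)^{n-1}$ parking functions of length $n$. We give a short, self-contained proof by one double count. Cut the street into $n+1$ tiles, and let each arriving car glue two pieces together. Whatever the parking rule, this can be done in $(n+1)^n\,n!$ ways. Each parking function arises once for each of the $(n+1)!$ orders of the tiles.

## 1. The theorem

We use the definitions of Nadeau [7]. Cars arrive one at a time and park on $\mathbb Z$, and a word $W=a_1\cdots a_n$ lists their preferred spots. A *parking procedure* $\mathcal P$ assigns to each word $W$ a set $\mathcal P(W)$ of occupied spots. This set is empty for the empty word, and
$$\mathcal P(Wa)=\mathcal P(W)\sqcup\{\ell(Wa)\},$$
where $\ell(Wa)$ is the spot taken by the last car. If $a\notin\mathcal P(W)$, we require $\ell(Wa)=a$.

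If $a\in\mathcal P(W)$, the car is *blocked*. Let $I=\{t,\dots,u\}$ be the *block* containing $a$, that is, the maximal interval of occupied spots containing it. Let $W_I$ be the subword of preferences of the cars parked in $I$. The procedure is

- *bilateral* if always $\ell(Wa)\in\{t-1,u+1\}$;
- *locally decided* if always $\ell(Wa)=\ell(W_Ia)$;
- *shift invariant* if adding $1$ to all the preferences adds $1$ to every car's spot.

It is *local* if it has the last two properties. A word $W$ of length $n$ is a *parking function* if $\mathcal P(W)=\{1,\dots,n\}$. Its letters then lie in $\{1,\dots,n\}$, since every preferred spot ends up occupied.

**Theorem** (Nadeau [7, Theorem 1.1]). *A local bilateral parking procedure has exactly $(n+1)^{n-1}$ parking functions of length $n$.*

We use the hypotheses in the following form. If $W_I=b_1\cdots b_m$, locality gives
$$\ell(Wa)-a=\ell(b_1-a,\dots,b_m-a,0).$$
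Hence:

> **(R)** A blocked car takes the free spot just left or just right of the block. It goes left exactly when $\ell(d_1,\dots,d_m,0)<0$, where $d_1,\dots,d_m$ are the preferences of the cars in that block, listed in order of arrival and measured from its own preference.

The test in (R) is defined for every list of integers, and it involves only relative positions. So it can be applied on a loose piece of street.

## 2. Previous work and what is new

Konheim and Weiss [5] proved the formula for the classical rule "always go right". They also treated rules in which a blocked car tosses a coin to choose its direction (see also [3]). The standard short proof for the classical rule is Pollak's circle argument [4, 9]. Varin [10] and Marckert and Varin [6] prove related universality results for random processes on a circle.

The simplest proof of the full theorem known to me is Nadeau's [7, §3.3], which adapts Pollak's argument. It has four steps:

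1. Let $\mathbb Z/(n+1)\mathbb Z$ act on words, and reduce to showing that each orbit contains one parking function.
2. Construct a procedure on the circle from $\mathcal P$, by rotating each cyclic block to a standard position.
3. Prove that this procedure commutes with rotation.
4. Prove that it detects the parking functions of $\mathcal P$, by comparing rotations of the circle with translations of the line.

What is new here is the proof, not the theorem. It needs one construction and one verification. It uses no circle, group action, recurrence or shuffle decomposition, and it assumes no enumerative result, not even the classical case or Cayley's formula.

The idea is borrowed from Pitman's proof of Cayley's formula [8] (see also [1]), which counts in two ways the sequences of mergers that build a tree. Chassaing and Louchard [2] related the blocks of classical circular parking to the same merging process, giving a block of $m$ cars the mass $m+1$. To my knowledge, the direct gluing argument below has not appeared before.

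## 3. The proof

Let $f_n$ be the number of parking functions of length $n$.

Take $n+1$ distinguishable horizontal unit segments, called *tiles*, which may be slid but not turned over. A *strip* is a row of one or more tiles glued end to end, with a car parked on each joint. Initially each tile is a strip by itself. For $i=1,\dots,n$, play the following round.

> Choose a tile $T$, and a strip $B$ other than the strip $A$ containing $T$. Car $i$ prefers the right endpoint of $T$. If that point is the right end of $A$, the car parks there. Otherwise the car is blocked, and it parks at the left or right end of $A$ according to (R), applied to the cars on $A$. Glue $B$ to $A$ at the end where the car has parked.

A *play* is a sequence of $n$ such choices $(T,B)$. We count plays in two ways.

**First count.** Each round reduces the number of strips by one. In round $i$ there are therefore $n+1$ choices for $T$ and $n+1-i$ choices for $B$. So there are $(n+1)^n\,n!$ plays.

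**Second count.** A play ends with a single strip, which puts the tiles in one of $(n+1)!$ orders. We show that each order comes from exactly $f_n$ plays.

Fix an order, and lay the unglued tiles along $[0,n+1]$ in that order. Glued tiles are never separated, so a play ends in this order exactly when all its gluings can be made in place, without moving a tile. Choosing the tile $T=[a-1,a]$ now means choosing a preference $a\in\{1,\dots,n+1\}$.

As long as the gluings are made in place, the strips are the pieces into which the free spots cut $[0,n+1]$. If $a$ is free, it is the right end of $A$. If $a$ is occupied, its block is the set of joints of $A$, and the two free spots next to that block are the ends of $A$. By (R) and induction, each car therefore parks at the same spot $s$ as it does under $\mathcal P$.

To glue in place, $B$ must be the strip on the other side of $s$. There is exactly one such strip if $1\le s\le n$, and there is none if $s=0$ or $s=n+1$. So the plays ending in the fixed order correspond bijectively to the words whose $n$ cars all park in $\{1,\dots,n\}$. These words are the parking functions.

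Comparing the two counts gives
$$(n+1)!\,f_n=(n+1)^n\,n!,\qquad\text{so}\qquad f_n=(n+1)^{n-1}.\qquad\blacksquare$$

## 4. An example and remarks

Nothing in this section is needed for the proof.

**Example.** Take Nadeau's rule in which a blocked car goes right if the size of the block is prime, and left otherwise. Let $n=3$ and call the tiles $w,x,y,z$. In the play below, $[i]$ marks the joint occupied by car $i$.

| Round | $T$ | $B$ | What the car does | New strip |
|---|---|---|---|---|
| 1 | $x$ | $y$ | finds its spot free | $x\,[1]\,y$ |
| 2 | $x$ | $w$ | meets a block of size 1, goes left | $w\,[2]\,x\,[1]\,y$ |
| 3 | $w$ | $z$ | meets a block of size 2, goes right | $w\,[2]\,x\,[1]\,y\,[3]\,z$ |

The final order is $wxyz$. The chosen tiles $x,x,w$ lie in positions $2,2,1$, so the parking function is $221$.

**Why the rule does not matter.** The rule decides only at which end of $A$ the strip $B$ is attached. It has no effect on the number of choices in any round.

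**Comparison with the circle proof.** The game replaces step 2 of Section 2, and the second count replaces step 4. The orbits of step 1 give way to the product rule, and step 3 disappears. A strip is always a piece of the line, so no block wraps around and no rotation has to be matched with a translation. The gain is in the general case: the classical rule visibly makes sense on a circle, and for it Pollak's argument is already at least as short. Nadeau's intermediate statement about orbits is neither used nor reproved here.

**Random rules.** Suppose a blocked car goes left with a probability that depends only on the history of its block and its own preference, up to translation. Record the coin tosses as part of a play, and weight the play by their probability. The first count is unchanged, since the two probabilities at each toss sum to $1$. In the second count, $f_n$ becomes the sum, over all words of length $n$, of the probability that the cars fill $\{1,\dots,n\}$. This sum therefore equals $(n+1)^{n-1}$, which is the probabilistic version of the theorem stated in [7, §4.2].
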